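\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mon}{\vec{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}

\title{A Short Proof of the Convergence of the HCIZ Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden, Guay-Paquet and Novak proved that the HCIZ free energy converges
near $z=0$ to a generating function for monotone Hurwitz numbers, provided
the zeros of the integral stay away from the origin. We give a short,
self-contained proof, which yields convergence on the whole zero-free disc.
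It requires no representation theory and no formulas or growth estimates for
Hurwitz numbers. In a supplement, we show that a zero-free disc always exists.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The Harish-Chandra-Itzykson-Zuber integral of two $N\times N$ complex
diagonal matrices $A_N,B_N$ is the entire function
\[
  I_N(z)=\int_{U(N)} e^{zN\Tr(A_NUB_NU^{-1})}\,\dd U ,
\]
where $\dd U$ is the Haar probability measure. On any disc $D(0,R)$ free of
zeros of $I_N$, its \emph{free energy} is the holomorphic function
\[
  F_N(z)=\frac{1}{N^2}\log I_N(z),\qquad F_N(0)=0 .
\]

Suppose that $\|A_N\|,\|B_N\|\le M$ and that the normalized moments of both
matrices converge. A conjecture originating in \cite{IZ}, and formulated in
\cite{Collins,CGM}, predicts that $F_N$ converges on a complex neighbourhood
of the origin. The main theorem of Goulden, Guay-Paquet and Novak
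\cite[Theorem 4.1]{GGN} says that if $I_N$ has no zeros in $D(0,R)$ for large
$N$, then $F_N$ converges locally uniformly on the disc of radius
$\min\{R,1/(54M^2)\}$. The limit is a generating function $C_0(z)$ for the
monotone double Hurwitz numbers of genus zero.

The hard part of their proof is to show in advance that the series $C_0$
converges. This uses the exact enumeration of monotone Hurwitz numbers
\cite{GGN1} and a combinatorial inequality between double and simple Hurwitz
numbers (see \cite{GGN5}). Novak's later preprints \cite{Novak20,Novak22},
which treat the unconditional problem on a disc of unspecified radius, also
draw on this summability.

We remove that step. Non-vanishing bounds the Maclaurin coefficients of $F_N$
geometrically, uniformly in $N$. The coefficients of $C_0$ inherit the bound,
so both the summability of $C_0$ and the convergence of $F_N$ follow, on all
of $D(0,R)$. We also compute the coefficients directly from Newton's theorem
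on symmetric polynomials, in place of the Weingarten formula and the
Schur--Weyl duality behind it. The monotone walk model and the idea of
bounding $\Re F_N$ are taken from \cite{GGN}.

The complete proof occupies Sections \ref{sec:walks}--\ref{sec:convergence}.
Section \ref{sec:zeros} is a supplement on which the proof does not depend.

\section{Derivatives of the integral}\label{sec:walks}
For $\rho$ in the symmetric group $S(d)$, let $\ell(\rho)$ be its number of
cycles, and let $p_\rho(A)$ be the product of the traces $\Tr A^k$ as $k$ runs
over its cycle lengths.

\begin{definition}
A \emph{monotone walk} on $S(d)$ is a tuple $w=(\rho;\tau_1,\dots,\tau_r)$,
$r\ge0$, where $\rho\in S(d)$ and the $\tau_k=(s_k\ t_k)$, $s_k<t_k$, are
transpositions whose \emph{labels} satisfy $t_1\le\dots\le t_r$. The walk
starts at $\rho$, ends at $\sigma=\rho\tau_1\cdots\tau_r$, and has weight
\[
  \wt(w)=(-1/N)^r\,p_\rho(A_N)\,p_\sigma(B_N).
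\]
\end{definition}

There are $t-1$ transpositions with label $t$, so
\begin{equation}\label{eqn:finite}
  \sum_w d^{-r}=d!\prod_{t=1}^d\Big(1-\frac{t-1}{d}\Big)^{-1}<\infty .
\end{equation}
In particular, the weights are absolutely summable when $N\ge d$.

\begin{theorem}\label{thm:walks}
For $1\le d\le N$ we have $I_N^{(d)}(0)=\sum_w\wt(w)$, the sum being over all
monotone walks on $S(d)$.
\end{theorem}

The next two subsections prove this by setting up a linear system and solving
it.

\subsection{Unitary invariance}
Put $X=U^{-1}A_NU$ and $K(B)=\int(\Tr XB)^d\,\dd U$, so that
$I_N^{(d)}(0)=N^dK(B_N)$. The polynomial $K$ is homogeneous of degree $d$ and
invariant under unitary conjugation. On diagonal matrices it is therefore a
symmetric polynomial, and by Newton's theorem
\begin{equation}\label{eqn:newton}
  K(B)=\sum_{\sigma\in S(d)}c(\sigma)\,p_\sigma(B)
\end{equation}
for some class function $c$. By invariance this holds for Hermitian $B$, and
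hence, being a polynomial identity, for all $B$.

For functions $i,j:\{1,\dots,d\}\to\{1,\dots,N\}$, write
$X_{i,j}=\prod_k X_{i(k)j(k)}$, and similarly for $B$. Then
\[
  (\Tr XB)^d=\sum_{i,j}X_{i,j}B_{j,i},\qquad
  p_\sigma(B)=\sum_i B_{i\sigma,i}=\sum_i B_{i,i\sigma}.
\]
Comparing coefficients in \eqref{eqn:newton} gives
\begin{equation}\label{eqn:entries}
  \int X_{i,j}\,\dd U=\sum_{\sigma:\ i\sigma=j}c(\sigma).
\end{equation}
Indeed, the pairs giving the same monomial $B_{j,i}$ as $(i,j)$ are the pairs
$(i\pi,j\pi)$ with $\pi\in S(d)$, and each side of \eqref{eqn:entries} is
constant on these.

Now set $j=i\rho$ and sum over $i$. We have $p_\rho(X)=p_\rho(A_N)$, and the
condition $i\sigma=i\rho$ says that $i\sigma$ is constant on the cycles of
$\sigma^{-1}\rho$. Hence
\begin{equation}\label{eqn:system}
  p_\rho(A_N)=\sum_{\sigma\in S(d)}c(\sigma)\,N^{\ell(\sigma^{-1}\rho)}.
\end{equation}

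\subsection{Inversion in the group algebra}
Let $J_t=\sum_{s<t}(s\ t)\in\mathbb{C}[S(d)]$. Each element of $S(d)$ is
uniquely of the form $\pi$ or $(s\ d)\pi$, with $\pi\in S(d-1)$ and $s<d$. In
the first case $d$ forms a new cycle, and in the second it is inserted into a
cycle of $\pi$. By induction,
\begin{equation}\label{eqn:jucys}
  \sum_{\pi\in S(d)}N^{\ell(\pi)}\pi=(N+J_d)\cdots(N+J_1).
\end{equation}
Thus \eqref{eqn:system} reads
$\sum_\rho p_\rho(A_N)\rho=\sum_\sigma c(\sigma)\sigma\,(N+J_d)\cdots(N+J_1)$.
Since $J_t$ is a sum of $t-1<N$ group elements, each factor is inverted by an
absolutely convergent geometric series, and
\begin{align*}
  N^d\sum_\sigma c(\sigma)\sigma
  &=\sum_\rho p_\rho(A_N)\,\rho\,(1+J_1/N)^{-1}\cdots(1+J_d/N)^{-1}\\
  &=\sum_w(-1/N)^r\,p_\rho(A_N)\,\rho\tau_1\cdots\tau_r .
\end{align*}
Applying the linear functional $\sigma\mapsto p_\sigma(B_N)$ proves Theorem
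\ref{thm:walks}.

\begin{remark}
Theorem \ref{thm:walks} is the Leading Derivatives Theorem of \cite{GGN}. The
system \eqref{eqn:system} also underlies the integration formula of Collins
and \'Sniady \cite{CS}. Identity \eqref{eqn:jucys} is due to Jucys
\cite{Jucys}, and the induction is the standard one \cite{ZJ}. Its use in
unitary integration comes from \cite{Novak10,MN}.
\end{remark}

\section{Monotone Hurwitz numbers and derivatives of the free energy}

\subsection{Transitive walks}
A monotone walk is \emph{transitive} if $\rho,\tau_1,\dots,\tau_r$ generate a
transitive subgroup of $S(d)$. Its \emph{genus} $g$ is then defined by
\[
  r=2g-2+\ell(\rho)+\ell(\sigma).
\]
The genus is a nonnegative integer. To see this, note that each step either
joins two cycles of the current permutation or cuts one in two. If there are
$m$ joins, then $\ell(\sigma)=\ell(\rho)+r-2m$, that is, $g=m-\ell(\rho)+1$.
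The number of orbits of $\langle\rho,\tau_1,\dots,\tau_k\rangle$ falls from
$\ell(\rho)$ to $1$, by at most one at each step, and it can fall only at a
join. So $m\ge\ell(\rho)-1$.

For partitions $\alpha,\beta\vdash d$, the \emph{monotone double Hurwitz
number} $\mon_g(\alpha,\beta)$ counts the transitive monotone walks of genus
$g$ in which $\rho$ has cycle type $\alpha$ and $\sigma$ has cycle type
$\beta$.

\subsection{Limits of the derivatives}
As in \cite{GGN}, the sequences $A_N,B_N$ are called \emph{$(M,0)$-regular with
limit moments $\phi_k,\psi_k$} if $\|A_N\|,\|B_N\|\le M$ for all $N$, and
\[
  \tfrac1N\Tr A_N^k\to\phi_k,\qquad \tfrac1N\Tr B_N^k\to\psi_k
\]
for each $k\ge1$. Write $\phi_\alpha=\prod_i\phi_{\alpha_i}$ and
$\psi_\beta=\prod_j\psi_{\beta_j}$, and let $\ell(\alpha)$ be the number of
parts of $\alpha$.

\begin{theorem}\label{thm:limits}
For such sequences and each $d\ge1$,
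\[
  \lim_{N\to\infty}F_N^{(d)}(0)=C_{0,d}:=\sum_{\alpha,\beta\vdash d}
  (-1)^{\ell(\alpha)+\ell(\beta)}\phi_\alpha\psi_\beta\,\mon_0(\alpha,\beta).
\]
\end{theorem}

\begin{proof}
For $k\le N$, let $T_k$ be the total weight of the transitive monotone walks
on $S(k)$. Any monotone walk splits into a transitive monotone walk on the
orbit of $1$ under $\langle\rho,\tau_1,\dots,\tau_r\rangle$ and an arbitrary
monotone walk on the complement. The weights multiply. Conversely, two such
walks have no label in common, so they merge into a monotone walk in exactly
one way. Theorem \ref{thm:walks} therefore gives
\[
  I_N^{(d)}(0)=\sum_{k=1}^d\binom{d-1}{k-1}\,T_k\,I_N^{(d-k)}(0),
  \qquad 1\le d\le N .
\]
Leibniz's rule, applied to $I_N'=N^2F_N'I_N$, gives the same recursion with
$N^2F_N^{(k)}(0)$ in place of $T_k$. Hence, for $N\ge d$,
\[
  F_N^{(d)}(0)=\frac{T_d}{N^2}
  =\sum_{w\text{ transitive}}\frac{(-1)^{\ell(\rho)+\ell(\sigma)}}{N^{2g}}\,
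   \frac{p_\rho(A_N)}{N^{\ell(\rho)}}\,\frac{p_\sigma(B_N)}{N^{\ell(\sigma)}} .
\]
Each term has modulus at most $M^{2d}d^{-2g}\le(Md)^{2d}d^{-r}$, which is
summable by \eqref{eqn:finite}. We may thus let $N\to\infty$ term by term, and
only the walks of genus zero survive.
\end{proof}

\begin{remark}
The existence of these limits was first proved by Collins \cite{Collins}.
Their identification is from \cite{GGN}. We have written out the instances of
the exponential formula and the Riemann--Hurwitz formula used there.
\end{remark}

\section{Convergence on a zero-free disc}\label{sec:convergence}
The only analytic tool we need is Carath\'eodory's coefficient inequality.

\begin{lemma}\label{lem:cara}
If $F(z)=\sum_{d\ge1}f_dz^d$ is holomorphic on $D(0,R)$ and $\Re F\le L$
there, then $|f_d|\le 2LR^{-d}$ for all $d\ge1$.
\end{lemma}

\begin{proof}
For $s<R$, the function $\theta\mapsto L-\Re F(se^{\ii\theta})$ is nonnegative
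and has mean $L$. Its $d$th Fourier coefficient, $-f_ds^d/2$, therefore has
modulus at most $L$. Let $s\to R$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $A_N,B_N$ be $(M,0)$-regular with limit moments $\phi_k,\psi_k$, and
suppose that $I_N$ has no zeros in $D(0,R)$ for all but finitely many $N$.
Then the series
\[
  C_0(z)=\sum_{d=1}^\infty C_{0,d}\,\frac{z^d}{d!}
\]
converges absolutely on $D(0,R)$, and $F_N\to C_0$ uniformly on compact
subsets of $D(0,R)$.
\end{theorem}

\begin{proof}
Since $|\Tr(A_NUB_NU^{-1})|\le NM^2$, we have $|I_N|\le e^{N^2M^2R}$ on
$D(0,R)$. For large $N$ this says that $\Re F_N\le M^2R$, so Lemma
\ref{lem:cara} gives
\[
  \frac{|F_N^{(d)}(0)|}{d!}\le 2M^2R^{1-d}\qquad\text{for all }d\ge1 .
\]
By Theorem \ref{thm:limits}, $|C_{0,d}|/d!$ obeys the same bound. Thus $C_0$
converges absolutely on $D(0,R)$, and for $s<R$,
\[
  \sup_{|z|\le s}|F_N(z)-C_0(z)|
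  \le\sum_{d=1}^\infty\big|F_N^{(d)}(0)-C_{0,d}\big|\,\frac{s^d}{d!}.
\]
The $d$th term tends to zero and is at most $4M^2R\,(s/R)^d$. By dominated
convergence, the sum tends to zero.
\end{proof}

\begin{remark}
Restricting to the disc of radius $\min\{R,1/(54M^2)\}$ gives
\cite[Theorem 4.1]{GGN}. The constant $54$ came from an auxiliary bound on
Hurwitz generating functions \cite[Theorem 3.4]{GGN}, which we neither use nor
reprove.
\end{remark}

\section{Supplement: the non-vanishing hypothesis}\label{sec:zeros}
The proof of the main theorem is complete. We now show that its hypothesis
holds for some $R>0$, so that $F_N\to C_0$ near the origin for all
$(M,0)$-regular sequences.

\begin{theorem}\label{thm:zeros}
There is an absolute constant $\delta>0$ such that $I_N(z)\ne0$ whenever
$|z|\,\|A_N\|\,\|B_N\|<\delta$.
\end{theorem}

This statement is part of the main results of \cite{Novak20,Novak22}, which
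proceed through character expansions and Hurwitz theory. We argue instead with
a single exponential sum and its Laplace transform. We use the HCIZ formula
\cite{HC,IZ} in the following form: if $z\ne0$, and $A_N$ and $B_N$ have simple
eigenvalues $a_i$ and $b_j$, then $I_N(z)$ is a nonzero multiple of
$\det(e^{zNa_ib_j})$.

\subsection{The saddle point method}
We need the following standard estimate. Below, \emph{exponentially small}
means $O(e^{-\kappa n})$ for a fixed $\kappa>0$.

\begin{lemma}\label{lem:saddle}
Let $\Phi(t)=-t^2/2+O(t^3)$ be holomorphic on $D(0,\frac12)$, and fix
$0<\eta<\frac14$ such that $\Re\Phi''<-\frac12$ for $|t|\le2\eta$. If the
functions $G_n$ are holomorphic and zero-free on $D(0,\frac12)$, with
$\log|G_n|=o(n)$ uniformly, then
\[
  \Big|\int_{-\eta}^{\eta}e^{n\Phi(t)}G_n(t)\,\dd t\Big|=e^{o(n)} .
\]
\end{lemma}

\begin{proof}
Write the integrand as $G_n(0)e^{n\Phi_n}$ with $\Phi_n(0)=0$. By Lemma
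\ref{lem:cara}, $\Phi_n-\Phi\to0$ locally uniformly. So for large $n$ the
derivative $\Phi_n'$ has a zero $t_n\to0$, and
\[
  \Re\big(\Phi_n(t_n+s)-\Phi_n(t_n)\big)\le-s^2/4,\qquad -\eta\le s\le\eta .
\]
Since $\Re\Phi(\pm\eta)<0$, translating the segment of integration by $t_n$
causes an exponentially small error. After the substitution
$t=t_n+v/\sqrt n$, dominated convergence shows that the translated integral is
asymptotic to $G_n(0)e^{n\Phi_n(t_n)}\sqrt{2\pi/n}$. Finally,
$\Phi_n(t_n)\to0$.
\end{proof}

\subsection{Zeros of exponential sums}
\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Suppose there is a sequence of zeros with $|z|\,\|A_N\|\,\|B_N\|\to0$. Along it
$n=N-1\to\infty$, because $|I_N(z)-1|\le e^{N^2|z|\|A_N\|\|B_N\|}-1$. By
Hurwitz's theorem we may perturb the eigenvalues to make them simple. After
rescaling, the HCIZ formula gives $\varepsilon=\varepsilon_n\to0$, distinct
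points $a_0,\dots,a_n$, and distinct points $b_0,\dots,b_n$, all of modulus at
most $\varepsilon$, such that
\begin{equation}\label{eqn:det}
  \det(e^{na_ib_j})=0 .
\end{equation}

Put $Y=\varepsilon^{-1/2}$. Consider all triples of polynomials $(P,Q,V)$ in
which $P$ and $Q$ are monic of degrees $n$ and $n+1$, with zeros of modulus at
most $\varepsilon$, and $V\ne0$ has degree at most $n$. To each triple attach
\[
  f(x)=\frac1{2\pi\ii}\oint_{|y|=1}e^{nxy}\,\frac{V(y)}{Q(y)}\,\dd y .
\]
Call the triple \emph{admissible} if $f/P$ is entire, and \emph{good} if in
addition $V$ has no zeros in $|y|\le Y$. We claim that, for large $n$, every
good triple has two properties:
\begin{enumerate}
  \item[(i)] $f$ has exactly $n$ zeros in the unit disc;
  \item[(ii)] $V$ has no zeros in $|y|\le2Y$.
\end{enumerate}
The estimates below hold along every sequence of triples and points under
consideration, and are therefore uniform.

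\smallskip\noindent\emph{Proof of (i).}
Normalize $V(0)=1$ and put $G(y)=y^{n+1}V(y)/Q(y)$. On $\frac12\le|y|\le2$
this is a product of at most $2n+1$ factors $1+O(1/Y)$, so $\log|G|=o(n)$
there. In particular,
\begin{equation}\label{eqn:growth}
  |f(x)|\le e^{n|x|+o(n)},\qquad x\in\mathbb{C}.
\end{equation}
For $|x|=1$, the substitution $y=e^{\ii t}/x$ gives
\[
  f(x)=\frac{(ex)^n}{2\pi}\int_{-\pi}^{\pi}
  e^{n(e^{\ii t}-1-\ii t)}\,G(e^{\ii t}/x)\,\dd t .
\]
The part $|t|\ge\eta$ of the integral is exponentially small, and Lemma
\ref{lem:saddle} applies to the rest. Hence $|f|=e^{n+o(n)}\ne0$ on the unit
circle. This used only the location of the zeros of $V$ and $Q$. It remains
true if we replace $V(y)$ by $V(\lambda y)$ and multiply the zeros of $Q$ by
$\lambda$, for any $\lambda\in[0,1]$. At $\lambda=0$ we have
$f(x)=(nx)^n/n!$, so (i) follows from the argument principle.

\smallskip\noindent\emph{Proof of (ii).}
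By (i), the entire function $E=e^{-n}f/P$ has no zeros in the closed unit
disc. The harmonic function $\log|E|$ is $o(n)$ on the unit circle, and hence
on the disc. Together with \eqref{eqn:growth}, this also gives
$|E(x)|\le e^{n|x|+o(n)}$ for all $x$. For $Y\le|y|\le2Y$, Fubini's theorem and
the residue theorem yield
\[
  \frac{G(y)}{n}=y^n\int_0^\infty e^{-nt}f(t/y)\,\dd t
  =\int_0^\infty e^{n(1-t)}\,y^nP(t/y)\,E(t/y)\,\dd t .
\]
Here $y^nP(t/y)$ is monic in $t$, with zeros of modulus at most $2/Y$. The last
integrand is thus bounded by $h(t)^ne^{o(n)}$, where $h(t)=(t+2/Y)e^{1-t+t/Y}$.
As $Y\to\infty$, the function $h$ tends uniformly to $te^{1-t}$ on $[0,\infty)$
and has bounded integral. So the part $|t-1|\ge\eta$ is exponentially small. On
the disc $|t-1|<\frac12$, the integrand is $e^{n(1-t+\log t)}$ times a
holomorphic function of modulus $e^{o(n)}$. Lemma \ref{lem:saddle}, centred at
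$t=1$, shows that $G(y)\ne0$. This proves (ii).

\smallskip\noindent\emph{Conclusion.}
Fix a large $n$ and regard $V$ as a point of $\mathbb{CP}^n$. Admissibility
amounts to the $n$ equations
\[
  \oint_{|x|=1}x^k\,\frac{f(x)}{P(x)}\,\dd x=0,\qquad 0\le k<n,
\]
which are linear in $V$ and continuous in $(P,Q)$. The admissible triples
therefore form a compact space. It maps onto the connected space of pairs
$(P,Q)$ with nonempty projective spaces as fibres, so it is connected. The good
triples form an open subset, which is also closed by (ii) and Hurwitz's
theorem, and which contains $(x^n,y^{n+1},1)$. Hence every admissible triple is
good.

By \eqref{eqn:det}, however, some nonzero sum $f(x)=\sum_j\gamma_je^{nb_jx}$
vanishes at all $n+1$ points $a_i$. It comes from the admissible triple
\[
  P=\prod_{i=1}^n(x-a_i),\qquad Q=\prod_{j=0}^n(y-b_j),\qquad
  V=Q\sum_{j=0}^n\frac{\gamma_j}{y-b_j},
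\]
and this contradicts (i).
\end{proof}

\end{document}
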